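\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\def\mev{\text{ MeV}}
\def\fm{\text{ fm}}
\newcommand{\Xo}{X^{\rm out}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\zp}{z_{\rm pole}}
\newcommand{\re}{\text{Re}\,}
\newcommand{\im}{\text{Im}\,}

\begin{document}

\title{Sharp bounds on the compositeness of resonances:\\
Consequences for $\bm{\Delta(1232)}$, $\bm{N(1535)}$, and $\bm{N(1650)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which values of the compositeness of a resonance are
compatible with its scattering amplitude. We allow any number of
two-body channels in any partial wave, coupled to closed missing
channels by a Hermitian, time-reversal invariant interaction of range
$R$, which need not be local or separable. We prove that the
compositeness $X_j$ and the elementariness $Z$ obey
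$\sum_j|X_j-\Xo_j|+|Z|<\cN$, where $\Xo_j$ and $\cN$ are given in closed
form by $R$, the pole position, and the on-shell residue. The bound
cannot be improved: each of its solutions with $\sum_jX_j+Z=1$ is
realized by a Hamiltonian with the same range and the same $S$ matrix at
all energies. For $\Delta(1232)$, the central Roy--Steiner pole
parameters give $|X_{\pi N}|>0.24$ for every such interaction with
$R\le1.4\fm$, and $X_{\pi N}$ can vanish only if $R$ exceeds about
$1.6\fm$. For $N(1535)$ and $N(1650)$, the poles and couplings from which
a dominant elementariness has been inferred are reproduced at $R=1\fm$
by two phase-equivalent Hamiltonians, one with $Z=0$ and the other with
$Z=1$ for both states.
\end{abstract}

\maketitle

\section{Introduction}

Whether an excited hadron is a compact state of quarks or a molecule of
lighter hadrons is a basic question of hadron spectroscopy. The standard
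measure of the molecular content goes back to Weinberg's analysis of the
deuteron~\cite{Weinberg}. The compositeness $X_j$ is the norm of the
two-body wave function in channel $j$, and the elementariness
$Z=1-\sum_jX_j$ collects the contributions of all other, missing
channels~\cite{SHJ,review}. For a resonance these numbers are complex,
and the normalization places no bound on them.

Sekihara, Arai, Yamagata-Sekihara, and Yasui~\cite{SAYY} formulated the
compositeness for baryonic resonances and evaluated it with separable
chiral interactions fitted to $\pi N$ scattering. For $\Delta(1232)$
their constrained fit gave $X_{\pi N}=0.87+0.35i$, in line with the
sizable $\pi N$ weight of Ref.~\cite{Aceti}. They noted that shifting a
subtraction constant changes $X_{\pi N}$ without changing the amplitude,
and argued that $|X_{\pi N}|$ stays large along this one-parameter
family. For $N(1535)$ and $N(1650)$ they found $Z=0.84-0.38i$ and
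$0.84+0.01i$, and concluded that the pseudoscalar meson--baryon
components are small. Later calculations have not converged on this
picture. A meson-exchange model gives a small real part of $X_{\pi N}$
for $\Delta(1232)$~\cite{Sekihara21}. The J\"ulich--Bonn model favors a
composite $N(1535)$~\cite{Wang}, and a recent Lee--Friedrichs model finds
$N(1535)$ considerably more composite than $N(1650)$~\cite{Zhou}. One
would therefore like to know how much of any such result is dictated by
the amplitude.

Partial answers exist. Near a threshold the compositeness is related to
the effective range parameters, and these relations have been extended
to unstable states~\cite{Kamiya}, range corrections~\cite{Li,Song},
Coulomb forces~\cite{Coulomb}, and $p$-wave bound states~\cite{Chen}.
Real-valued measures for resonances have been built from the
residues~\cite{GuoOller,Oller}. In the opposite direction, Nagahiro and
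Hosaka~\cite{NH} showed that a single amplitude admits arbitrary values
of $Z$ when the regularization is left free, and suggested that a fixed
length scale might partly remove the arbitrariness. The work closest to
ours is that of Bruns~\cite{Bruns}. For an $s$-wave bound state in a
finite-range potential, he related the residue to the probability
outside the potential and deduced a lower limit on the range. That
argument needs a positive probability density, which a resonance does not
have. To our knowledge, the set of values that the compositeness of a
resonance can take for a given amplitude and range has not been found.

In this paper we find this set exactly. It is
\begin{equation}
\sum_j|X_j-\Xo_j|+|Z|<\cN,\qquad \sum_jX_j+Z=1,
\label{eq:main}
\end{equation}
where $\Xo_j$ and $\cN$ depend only on the range and on the pole position
and residue. No expansion in the width or in the distance from a
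threshold is made. The result replaces the one-parameter argument of
Ref.~\cite{SAYY} by a sharp statement about all interactions of a given
range, and it decides when a nonzero meson--baryon component is forced by
the amplitude.

Our tools are classical. The division of space into an inner and an outer
region is that of $R$-matrix theory~\cite{WE}. The relations among the
residue, the norm of a resonance state, and its outgoing flux are also
old~\cite{HR,Hokkyo}, and we rederive them in the form we need.
Short-range unitary transformations are known to preserve the $S$
matrix~\cite{Ekstein,CCDV} while changing spectroscopic
factors~\cite{MK}. What is new is the region~\eqref{eq:main}, the proof
that all of it is attained, its extension to several poles, and the
applications.

The plan of the paper is the following. Section~\ref{sec:2} derives
Eq.~\eqref{eq:main}. Section~\ref{sec:3} evaluates it for the three
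resonances, and Sec.~\ref{sec:4} gives a summary and states the
limitations. Three technical steps are placed in the Appendices.

\section{Compositeness}
\label{sec:2}

We specify the class of Hamiltonians in Sec.~\ref{sec:2A} and connect the
residue with the wave function in Sec.~\ref{sec:2B}. The bound is derived
in Sec.~\ref{sec:2C} and its sharpness in Sec.~\ref{sec:2D}. Its
consequences are discussed in Sec.~\ref{sec:2E}.

\subsection{Hamiltonian and kinematics}
\label{sec:2A}

A state with fixed conserved quantum numbers is written as
$\psi=(u_1,\dots,u_n;\phi)$. Here $u_j(r)$ is the reduced radial wave
function in the $j$th two-body channel, and $\phi$ is a vector in the
Hilbert space of the missing channels. The free Hamiltonian acts as
\begin{equation}
(\hat H_0\psi)_j=z_j^{\rm th}u_j+\frac{1}{2\mu_j}
\left[-u_j''+\frac{L_j(L_j+1)}{r^2}u_j\right],
\label{eq:H0}
\end{equation}
and on $\phi$ as an arbitrary real self-adjoint operator. We denote the
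eigenvalue by $z$ and set $k_j=[2\mu_j(z-z_j^{\rm th})]^{1/2}$. The signs
of $\im k_j$ specify the Riemann sheet. We always require $\phi$ to be
normalizable. The missing channels can thus be any number of bare states
and closed continua, but every decay channel must be among the $n$
explicit ones.

Let $\hat P$ project on the inner region, which consists of $r<R$ in each
two-body channel together with all missing channels. We say that
$\hat H=\hat H_0+\hat V$ has \emph{range} $R$ if $\hat V$ is bounded,
real, and symmetric, and
\begin{equation}
\hat V=\hat P\hat V\hat P .
\label{eq:range}
\end{equation}
Reality expresses time-reversal invariance. Nothing else is assumed
about $\hat V$. A Hamiltonian of range $R$ also has every larger range.

Eliminating $\phi$ gives an energy-dependent two-body interaction
$\hat V_{\rm eff}=\hat V_{cc}+\hat V_{c0}(z-\hat H_{00})^{-1}\hat V_{0c}$,
where $c$ and $0$ label the two-body and missing blocks. Since
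$\phi=(z-\hat H_{00})^{-1}\hat V_{0c}u$, we have
$\phi\cdot\phi=-u\cdot(d\hat V_{\rm eff}/dz)u$, where a dot denotes the
scalar product without complex conjugation. This is the elementariness of
Refs.~\cite{SHJ,SAYY}.

Equation~\eqref{eq:H0} also covers relativistic kinematics. Let $w$ be
the center-of-mass energy, let $z(w)$ be an increasing, unbounded analytic
function, and let $z_j^{\rm th}$ be its value at the $j$th threshold.
Labeling the free states by $k_j$ in place of the relative momentum $q_j$
is a unitary change of basis within each channel, so it alters neither
the $S$ matrix nor $X_j$. After a Fourier--Bessel transformation in $k_j$,
the function $z$ of the free mass operator takes exactly the
form~\eqref{eq:H0}. The choice $z=w^2$ corresponds to the covariant wave
equation of Ref.~\cite{SAYY}, and $z=q^2$ to the construction of
Ref.~\cite{CPS}. The choice of $z$ and $\mu_j$ fixes the coordinate $r$,
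and so it is part of the definition of the range.

\subsection{Scattering amplitude and wave function}
\label{sec:2B}

For $\psi=(u_j;\phi)$ and $\chi=(v_j;\varphi)$ we define a bilinear form
on the inner region,
\begin{equation}
(\psi,\chi)=\sum_j\int_0^Rdr\,u_jv_j+\phi\cdot\varphi .
\end{equation}
For functions regular at the origin, integration by parts gives
\begin{align}
&(\psi,\hat H\chi)-(\hat H\psi,\chi)=W(\psi,\chi),\notag\\
&W(\psi,\chi)\equiv\sum_j\frac{1}{2\mu_j}
\left[u_j'v_j-u_jv_j'\right]_{r=R}.
\label{eq:Green}
\end{align}
The interaction drops out because it is symmetric and obeys
Eq.~\eqref{eq:range}.

For $r\ge R$, a solution of $\hat H\psi=z\psi$ has the form
\begin{equation}
u_j=\beta_jf_j^+-\alpha_jf_j^-,\quad
f_j^\pm(z,r)=\sqrt{\frac{\mu_j}{k_j}}\,h^\pm_{L_j}(k_jr),
\label{eq:outer}
\end{equation}
with the Riccati--Hankel functions $h_L^\pm(x)\to e^{\pm i(x-L\pi/2)}$.
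The $S$ matrix is defined by $\beta=S\alpha$. By a resonance we mean a
simple pole with a factorized residue,
\begin{equation}
S_{jl}(z)=\frac{-i\,c_jc_l}{z-\zp}+(\text{regular}),\quad\im\zp<0 .
\label{eq:pole}
\end{equation}
We call $\zp$, its sheet, and the vector $c\ne0$ the \emph{pole data}.

A nonzero solution with $\alpha=0$ is a Gamow vector. In
Appendix~\ref{app:A} we show that Eq.~\eqref{eq:pole} holds if and only
if the Gamow vector $\psi$ at $\zp$ is unique up to a factor and can be
scaled so that
\begin{gather}
u_j(r)=A_jh^+_{L_j}(k_jr)\ \ (r\ge R),\quad
A_j=c_j\sqrt{\frac{\mu_j}{k_j}},
\label{eq:tail}\\
(\psi,\psi)=1-\Xo,\qquad\Xo\equiv\sum_j\Xo_j .
\label{eq:norm}
\end{gather}
Here
\begin{equation}
\Xo_j=\frac{c_j^2}{2\mu_j}
\left[f_j^+\,\partial_r\partial_zf_j^+
-\partial_rf_j^+\,\partial_zf_j^+\right],
\label{eq:Xout}
\end{equation}
evaluated at $r=R$ and $z=\zp$. This is the analytic continuation of
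$\int_R^\infty dr\,u_j^2$. The compositeness and elementariness are
therefore
\begin{equation}
X_j=\Xo_j+\int_0^Rdr\,u_j^2,\qquad Z=\phi\cdot\phi,
\label{eq:XZ}
\end{equation}
and Eq.~\eqref{eq:norm} is the sum rule $\sum_jX_j+Z=1$.
Appendix~\ref{app:B} verifies that Eq.~\eqref{eq:XZ} agrees with the
momentum-space definition of Ref.~\cite{SAYY}.

\subsection{Bound on the compositeness}
\label{sec:2C}

The pole data fix $\Xo_j$, but they do not fix the inner wave function.
They do, however, fix its ordinary positive norm. Since $\hat H$ is real,
$\psi^*$ solves the wave equation at $\zp^*$. Applying
Eq.~\eqref{eq:Green} to $\psi^*$ and $\psi$, we find
\begin{equation}
\sum_j\int_0^Rdr\,|u_j|^2+\|\phi\|^2=\cN,
\label{eq:flux}
\end{equation}
where
\begin{equation}
\cN\equiv\sum_j\frac{\im[u_j^*(R)\,u_j'(R)]}{2\mu_j\,|\im\zp|}
\label{eq:N}
\end{equation}
is known from Eq.~\eqref{eq:tail}. Equation~\eqref{eq:flux} states that
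the inner norm times the decay rate equals the outgoing flux.

By Eq.~\eqref{eq:XZ},
\begin{equation}
|X_j-\Xo_j|\le\int_0^Rdr\,|u_j|^2,\qquad|Z|\le\|\phi\|^2 .
\label{eq:tri}
\end{equation}
Equality in the first relation requires $u_j$ to be a constant phase
times a real function on $(0,R)$. Then $u_j^*u_j'$ is real at $r=R$, since
$u_j$ and $u_j'$ are continuous. This cannot happen in all channels,
because $\cN>0$ by Eq.~\eqref{eq:flux}. Summing Eq.~\eqref{eq:tri} thus
gives the strict inequality in Eq.~\eqref{eq:main}.

Several resonances of one amplitude, such as $N(1535)$ and $N(1650)$,
constrain each other further. Consider $p$ poles at distinct points $z_a$,
with Gamow vectors $\psi_a$. Include their complex conjugates, so that the
labels $a$ and $b$ run over $2p$ solutions. Equations~\eqref{eq:Green} and
\eqref{eq:norm} give
\begin{equation}
(\psi_a,\psi_b)=
\begin{cases}
W(\psi_a,\psi_b)/(z_b-z_a), & a\ne b,\\
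1-\Xo_{(a)}, & a=b .
\end{cases}
\label{eq:overlap}
\end{equation}
The right-hand side contains only pole data. For $a=1,\dots,p$ we
introduce the real vectors
\begin{equation}
e_{2a-1}=\hat P\,\re\psi_a,\qquad e_{2a}=\hat P\,\im\psi_a .
\end{equation}
Their Gram matrix $\cG_{\sigma\tau}=(e_\sigma,e_\tau)$ follows from
Eq.~\eqref{eq:overlap} by linearity, and is thus a function of $R$ and the
pole data. It is also a sum of real positive semidefinite matrices,
\begin{equation}
\cG=\cG_0+\cG_1+\dots+\cG_n,
\label{eq:split}
\end{equation}
namely the Gram matrices of the missing components ($\cG_0$) and of the
components in each two-body channel. Let $t_a$ be the column with entries
$1$ and $i$ in positions $2a-1$ and $2a$, and zero elsewhere. Then, for
the $a$th resonance,
\begin{equation}
X_{j(a)}=\Xo_{j(a)}+t_a^{T}\cG_jt_a,\qquad Z_{(a)}=t_a^{T}\cG_0t_a .
\label{eq:XG}
\end{equation}
All model dependence resides in the decomposition~\eqref{eq:split}.

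\subsection{Sharpness of the bound}
\label{sec:2D}

Now prescribe any decomposition~\eqref{eq:split} into real symmetric
matrices such that
\begin{equation}
\cG_0\ge0,\qquad\cG_j>0\quad(j=1,\dots,n).
\label{eq:pos}
\end{equation}
Let $\hat H$ be any Hamiltonian of range $R$ with the given pole data. We
construct another one with the same $S$ matrix which realizes this
decomposition. The channel projectors are held fixed, as they are when
different interactions are fitted to the same data.

If the missing space has dimension below $\text{rank}\,\cG_0$, we first
add decoupled bare states, which do not affect the scattering. We choose a
finite-dimensional real subspace $\cF_0$ of the missing space, inside the
domain of $\hat H_0$. We let it contain the missing components of all
$e_\sigma$ and have dimension at least $\text{rank}\,\cG_0$. In each
two-body channel we choose a real space $\cF_j$, of finite dimension at
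least $2p$, consisting of smooth functions with compact support in
$(0,R)$. With $\cF=\cF_0\oplus\dots\oplus\cF_n$ we write
\begin{equation}
e_\sigma=\xi_\sigma+\eta_\sigma,\qquad
\xi_\sigma\in\cF,\quad\eta_\sigma\perp\cF .
\end{equation}
Let $E_j$ be the Gram matrix of the $j$th components of the
$\eta_\sigma$. Smooth functions of compact support are dense, so $E_j$ can
be made arbitrarily small by enlarging $\cF_j$. We arrange that
$\cG_j-E_j>0$.

We can then choose vectors $\xi'_\sigma\in\cF$ whose missing components
have the Gram matrix $\cG_0$, and whose $j$th components have the Gram
matrix $\cG_j-E_j$. The two families have equal total Gram matrices,
\begin{equation}
(\xi'_\sigma,\xi'_\tau)=\Big(\cG-\sum_jE_j\Big)_{\sigma\tau}
=(\xi_\sigma,\xi_\tau).
\end{equation}
Hence there is a real orthogonal map $\hat O$ of $\cF$ with
$\hat O\xi_\sigma=\xi'_\sigma$. We extend it by the identity on the
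orthogonal complement and define $\hat H'=\hat O\hat H\hat O^T$. With
$\hat K=\hat O-1$, the new interaction is
\begin{equation}
\hat V'=\hat O\hat V\hat O^T+\hat K\hat H_0+\hat H_0\hat K^T
+\hat K\hat H_0\hat K^T .
\end{equation}
The last three terms form a real symmetric operator of finite rank, built
from vectors in $\cF$ and $\hat H_0\cF$. These vectors lie in the inner
region, so $\hat H'$ has range $R$.

At every energy, $\hat O$ maps the solutions for $\hat H$ onto those for
$\hat H'$ and leaves them unchanged for $r\ge R$. The two $S$ matrices
therefore coincide on all sheets. The new Gamow vectors have the inner
parts $\xi'_\sigma+\eta_\sigma$. Since $\eta_\sigma$ is orthogonal to
$\cF$ channel by channel, their Gram matrices are exactly the prescribed
$\cG_0,\dots,\cG_n$.

If only the pole data are given, no starting Hamiltonian is needed.
Whenever Eqs.~\eqref{eq:split} and \eqref{eq:pos} hold,
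Appendix~\ref{app:C} constructs a Hamiltonian of range $R$ with these pole
data and this decomposition, using $\text{rank}\,\cG_0$ bare states.

We return to one resonance and take any $X_j$ and $Z$ satisfying
Eq.~\eqref{eq:main}. Set $x_0=Z$ and $x_j=X_j-\Xo_j$. Because the
inequality is strict, we can choose $\lambda_0=|x_0|$ and
$\lambda_j>|x_j|$ with $\sum_{j=0}^n\lambda_j=\cN$. The matrices
\begin{equation}
\cG_j=\frac12
\begin{pmatrix}\lambda_j+\re x_j&\im x_j\\
\im x_j&\lambda_j-\re x_j\end{pmatrix}
\end{equation}
have the eigenvalues $(\lambda_j\pm|x_j|)/2$ and so satisfy
Eq.~\eqref{eq:pos}. They add up to $\cG$, since
$\sum_{j=0}^nx_j=1-\Xo$, and Eq.~\eqref{eq:XG} returns the chosen $X_j$
and $Z$.

This completes the proof of our main result. \emph{Given a Hamiltonian of
range $R$ with a resonance, the values of $(X_1,\dots,X_n,Z)$ taken by all
Hamiltonians of range $R$ with the same $S$ matrix are precisely the
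solutions of Eq.~\eqref{eq:main}. The same set is obtained if only the
pole data are prescribed.} At most one bare state has to be added. In
particular, once $R$ and the pole data are known, no further information
on the amplitude can narrow the region.

\subsection{Interpretation of the allowed region}
\label{sec:2E}

The total compositeness $X=\sum_jX_j$ fills the open ellipse
\begin{equation}
|X-\Xo|+|X-1|<\cN,
\label{eq:ellipse}
\end{equation}
with foci $\Xo$ and $1$. Indeed, Eq.~\eqref{eq:main} implies
Eq.~\eqref{eq:ellipse}, and the converse follows by placing all of
$X-\Xo$ in one channel. Subtracting the minor semiaxis from the distance
between the origin and the line through the foci gives a simple lower
bound,
\begin{equation}
|X|>d\equiv\frac{|\im\Xo|}{|1-\Xo|}-\frac12\sqrt{\cN^2-|1-\Xo|^2}.
\label{eq:d}
\end{equation}

At fixed pole data, the outer wave equation gives
$d\Xo_j/dR=-u_j(R)^2$ and $d\cN/dR=\sum_j|u_j(R)|^2$. The allowed region
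can therefore only grow with $R$, and it has two critical radii. The
first, $R_{\min}$, is the radius above which
\begin{equation}
\cN>|1-\Xo| .
\label{eq:Rmin}
\end{equation}
This condition is necessary and sufficient for the pole data to be
produced by some interaction of range $R$. It is a causality condition of
Wigner's type~\cite{Wigner}, and it extends the bound-state limit of
Ref.~\cite{Bruns} to resonances. Whenever it holds, the focus $X=1$ is
allowed. An amplitude thus never excludes $Z=0$ in this class.

The second radius, $R_0$, is the one above which
\begin{equation}
\cN>1+\sum_j|\Xo_j| .
\label{eq:R0}
\end{equation}
This is Eq.~\eqref{eq:main} for $Z=1$ and all $X_j=0$. For
$R_{\min}<R<R_0$, a nonzero two-body component is forced by the pole data.
For $R>R_0$, the triangle inequality shows that \emph{every} assignment of
real probabilities $X_j,Z\ge0$ with unit sum is allowed.

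Some restriction on the range is indispensable. Consider a decay channel,
with $A_j\ne0$ and $\kappa_j\equiv-\im k_j>0$. At large $R$ it contributes
$|A_j|^2e^{2\kappa_jR}/(2\kappa_j)$ to $\cN$, whereas
$|\Xo_j|\simeq|A_j|^2e^{2\kappa_jR}/(2|k_j|)$. Closed channels contribute
terms that tend to zero. Since $\kappa_j<|k_j|$, the
region~\eqref{eq:main} eventually contains any complex $X_j$ and $Z$ with
unit sum. The arbitrariness found in Ref.~\cite{NH} is recovered in this
limit.

Two extensions need no new argument. First, a known bounded local
potential may act in each channel for $R<r<R'$. One includes it in
$\hat H_0$ and replaces $f_j^\pm$ by the solutions that agree with them
beyond $R'$. Second, the transformation $\hat O$ uses only the inner wave
function. It therefore reaches the whole region~\eqref{eq:main} for an
interaction with any tail, if $\Xo_j$ and $\cN$ are defined by
Eqs.~\eqref{eq:XZ} and \eqref{eq:flux}.

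\section{Numerical results}
\label{sec:3}

We now insert published pole parameters into the closed formulae of
Appendix~\ref{app:B}. No fit or numerical solution of a scattering
equation is involved. We choose $z=q_{\pi N}^2(w)$, where
\begin{equation}
q_j^2(w)=\frac{[w^2-(M_j+m_j)^2][w^2-(M_j-m_j)^2]}{4w^2},
\end{equation}
and set $2\mu_j=dq_j^2/dz$ at the $j$th threshold. Then
$k_{\pi N}=q_{\pi N}$, so that $r$ is conjugate to the relativistic
$\pi N$ momentum. In the other channels $k_j$ agrees with $q_j$ within
$2\%$ at the poles considered. The masses, in MeV, are $m_\pi=138.04$,
$m_\eta=547.86$, $m_K=495.65$, $M_N=938.92$, $M_\Lambda=1115.68$, and
$M_\Sigma=1193.15$.

\subsection{The $\bm{\Delta(1232)}$ resonance}

\subsubsection{Pole parameters}

We treat $\pi N$ with $L=1$ as the only decay channel, and write
$S\simeq2ir_\Delta/(w_{\rm pole}-w)$ near the pole
$w_{\rm pole}=M_\Delta-i\Gamma_\Delta/2$. The Roy--Steiner analysis of
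Ref.~\cite{RS} gives
\begin{align}
M_\Delta&=1209.5(1.1)\mev, & \Gamma_\Delta&=98.5(1.2)\mev,\notag\\
|r_\Delta|&=51.3(9)\mev, & \arg r_\Delta&=-47.4(4)^\circ .
\end{align}
Equations~\eqref{eq:pole} and \eqref{eq:tail} imply
$A^2=2r_\Delta\,dk/dw$. The central values lead to
\begin{align}
k&=(1.0568-0.2365i)\fm^{-1},\notag\\
A^2&=0.4864\,e^{-i\,42.0^\circ}\fm^{-1}.
\end{align}

\subsubsection{Compositeness}

\begin{table}[t]
\caption{Allowed ellipse for $\Delta(1232)$. The last column is the
bound~\eqref{eq:d}, rounded down. At $R=1.2\fm$ the ellipse is empty, and
at $R=1.7\fm$ it contains the origin.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$R$ [fm] & $\Xo$ & $\cN$ & $|1-\Xo|$ & $1+|\Xo|$ & $d$\\
\hline
1.2 & $-0.024+0.650i$ & 1.204 & 1.213 & 1.650 & ---\\
1.3 & $-0.129+0.630i$ & 1.312 & 1.293 & 1.643 & 0.37\\
1.4 & $-0.232+0.597i$ & 1.419 & 1.369 & 1.641 & 0.24\\
1.5 & $-0.330+0.551i$ & 1.528 & 1.440 & 1.642 & 0.12\\
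1.6 & $-0.423+0.490i$ & 1.639 & 1.505 & 1.647 & 0.00\\
1.7 & $-0.508+0.415i$ & 1.753 & 1.564 & 1.655 & ---
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:1} follows from Eq.~\eqref{eq:L1}. Comparing $\cN$ with the
next two columns, we find
\begin{equation}
R_{\min}\simeq1.23\fm,\qquad R_0\simeq1.61\fm .
\end{equation}
No interaction of range below $R_{\min}$ reproduces the pole and its
residue, however many bare states it contains.

The pion Compton wavelength, $1.43\fm$, lies between the two radii. For
every interaction of range $R\le1.4\fm$ with these pole data,
\begin{equation}
|X_{\pi N}+0.232-0.597i|+|X_{\pi N}-1|<1.419,
\label{eq:Delta}
\end{equation}
and hence
\begin{equation}
|X_{\pi N}|>0.24,\qquad-0.06<\im X_{\pi N}<0.66 .
\end{equation}
The real measure $\tilde X=|X|/(|X|+|Z|)$ of Ref.~\cite{SAYY} then
satisfies $\tilde X\ge|X|/(1+2|X|)>0.16$. As an indication of the
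sensitivity, raising $|r_\Delta|$ by its error lowers $d$ at $1.4\fm$ by
about $0.03$, $R_{\min}$ by about $0.06\fm$, and $R_0$ by about $0.02\fm$.

The $\pi N$ component found in Ref.~\cite{SAYY} thus cannot be removed by
any change of the form factors, of the nonseparable terms, or of the bare
spectrum, as long as the range stays below $R_0$. It can be removed as
soon as the range exceeds $R_0$. Dominance of the $\pi N$ component does
not follow, since Eq.~\eqref{eq:Delta} allows $\re X_{\pi N}$ to run from
about $-0.26$ to $1.03$.

The ellipse is narrow, and a small real part is possible only together
with a sizable imaginary part. This agrees qualitatively with the change
from Ref.~\cite{SAYY} to Ref.~\cite{Sekihara21}, although neither model
has a strictly finite range. The value $0.87+0.35i$ itself gives $1.50$ on
the left of Eq.~\eqref{eq:Delta}. With the present pole data it would need
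$R\gtrsim1.7\fm$.

\subsection{The $\bm{N(1535)}$ and $\bm{N(1650)}$ resonances}

\subsubsection{Pole parameters}

To compare directly with Ref.~\cite{SAYY}, we use its four $s$-wave
channels and its poles, $w_{\rm pole}=1496.4-58.7i\mev$ and
$1660.7-70.0i\mev$. The couplings $g_j$ are taken from its Table~IV. In
the normalization used there,
$S_{jl}=\delta_{jl}-i\sqrt{q_jq_l}\,T_{jl}/(4\pi w)$ and
$T_{jl}\simeq g_jg_l/(w-w_{\rm pole})$, so that
\begin{equation}
A_j=g_j\left[\frac{\mu_jq_j}{4\pi wk_j}\frac{dz}{dw}
\right]^{1/2}_{w=w_{\rm pole}} .
\end{equation}
We have $2\mu_j=1$, $1.098$, $0.958$, and $0.913$ for $\pi N$, $\eta N$,
$K\Lambda$, and $K\Sigma$. Table~\ref{tab:2} lists the resulting pole
data.

\begin{table}[t]
\caption{Pole data converted from Ref.~\cite{SAYY}, with $k_j$ in
fm$^{-1}$ and $|A_j|$ in fm$^{-1/2}$, and $\Xo_j$ at $R=1\fm$.}
\label{tab:2}
\begin{ruledtabular}
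\begin{tabular}{lrcrr}
 & \multicolumn{1}{c}{$k_j$} & $|A_j|$ & $\arg A_j$ &
 \multicolumn{1}{c}{$\Xo_j$}\\
\hline
\multicolumn{5}{c}{$N(1535)$}\\
$\pi N$ & $2.227-0.216i$ & 0.442 & $-9.6^\circ$ & $0.059-0.032i$\\
$\eta N$ & $0.775-0.681i$ & 0.786 & $-32.3^\circ$ & $-1.065+0.484i$\\
$K\Lambda$ & $-0.321+1.431i$ & 0.781 & $8.8^\circ$ & $0.010-0.006i$\\
$K\Sigma$ & $-0.243+1.806i$ & 0.316 & $149.9^\circ$ & $0.000-0.001i$\\
\hline
\multicolumn{5}{c}{$N(1650)$}\\
$\pi N$ & $2.809-0.240i$ & 0.524 & $-25.4^\circ$ & $0.078+0.008i$\\
$\eta N$ & $1.871-0.395i$ & 0.219 & $149.3^\circ$ & $-0.007-0.027i$\\
$K\Lambda$ & $1.095-0.589i$ & 0.446 & $128.3^\circ$ & $-0.200+0.166i$\\
$K\Sigma$ & $-0.635+0.969i$ & 0.675 & $174.7^\circ$ & $-0.013-0.025i$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Compositeness}

\begin{table}[t]
\caption{Allowed regions for $N(1535)$ and $N(1650)$. The first four rows
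refer to $R=1\fm$. The fourth uses the values of $X_j$ and $Z$ in
Ref.~\cite{SAYY}.}
\label{tab:3}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $N(1535)$ & $N(1650)$\\
\hline
$\cN$ & 2.46 & 1.57\\
$|1-\Xo|$ & 2.04 & 1.15\\
$1+\sum_j|\Xo_j|$ & 2.25 & 1.39\\
$\sum_j|X_j-\Xo_j|+|Z|$ & 2.29 & 1.40\\
$R_{\min}$ [fm] & 0.2 & 0.5\\
$R_0$ [fm] & 0.8 & 0.8
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:3} follows from Eq.~\eqref{eq:L0}. The values of
Ref.~\cite{SAYY} lie inside the allowed regions at $R=1\fm$. However,
$R_0$ is only about $0.8\fm$ for both states, half of its value for
$\Delta(1232)$. At $R=1\fm$, the pole data of either resonance are
therefore compatible with a pure bare state, with a pure $\eta N$,
$K\Lambda$, or $K\Sigma$ state, and with any mixture of these.

The ambiguity remains when both poles are required at once. For
$R=1\fm$, with $N(1535)$ first, Eq.~\eqref{eq:overlap} gives
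\begin{equation}
\cG\simeq
\begin{pmatrix}
2.227&-0.222&-0.016&-0.124\\
-0.222&0.231&0.171&0.124\\
-0.016&0.171&1.357&-0.061\\
-0.124&0.124&-0.061&0.216
\end{pmatrix}.
\end{equation}
Gaussian elimination yields the pivots $2.23$, $0.21$, $1.22$, and
$0.13$, so $\cG$ is positive definite. We may take $\cG_0=0$ and
$\cG_j=\cG/4$. By Appendix~\ref{app:C}, there is an energy-independent
meson--baryon interaction of range $1\fm$, with no missing channel, that
reproduces both poles and all eight couplings. For it, $Z=0$ for both
resonances.

Next take $\cG_0=\text{diag}(1,0,1,0)$. The pivots of $\cG-\cG_0$ are
$1.23$, $0.19$, $0.21$, and $0.04$, so the choice
$\cG_j=(\cG-\cG_0)/4$ also satisfies Eq.~\eqref{eq:pos}. By
Sec.~\ref{sec:2D}, the preceding interaction has the same $S$ matrix as
one with two bare states and $Z=1$ for both resonances.

The dominance of $Z$ in Ref.~\cite{SAYY} is thus not a consequence of the
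poles and couplings. It reflects the off-shell structure of the model.
This also shows how models fitted to the same scattering data can reach
opposite conclusions on $N(1535)$, as Refs.~\cite{SAYY,Wang} do.

\section{Summary and outlook}
\label{sec:4}

We have determined the full model dependence of the compositeness of a
resonance for interactions of a given range. The residue fixes the outer
wave function, and flux conservation fixes the positive norm of the inner
one. Together they give Eq.~\eqref{eq:main}. Orthogonal transformations of
the inner region reach every point of this set without changing the $S$
matrix, so no stronger bound follows from the amplitude and the range.

The result separates the two conclusions of Ref.~\cite{SAYY}. A nonzero
$\pi N$ component of $\Delta(1232)$ is forced for all ranges below about
$1.6\fm$, with $|X_{\pi N}|>0.24$ up to $1.4\fm$. For $N(1535)$ and
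$N(1650)$, a range of $1\fm$ already allows both $Z=0$ and $Z=1$.

The physical applications have three limitations. First, the true $\pi N$
interaction has tails, notably from nucleon exchange, and we have not
estimated their effect. The numbers for $\Delta(1232)$ are conditional on
Eq.~\eqref{eq:range} and on our choice of the coordinate. Second, as in
Ref.~\cite{SAYY}, the open $\pi\pi N$ channel is omitted for the two
nucleon resonances, and our statements concern the pole data of that
analysis rather than its whole amplitude. Third, the interactions that
fill the region are in general nonlocal. Dynamical input, such as
locality or quark-model vertices, may select a smaller part of it.
Including the long-range chiral forces in $\hat H_0$ and treating
three-body decays are the natural next steps.

\appendix

\section{Residue of the $\bm S$ matrix}
\label{app:A}

Let $\hat H_D$ be $\hat H$ restricted to the inner region with the
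boundary condition $u_j(R)=0$. It is self-adjoint. For $b\in\mathbb C^n$,
choose a smooth state $\zeta_b$, linear in $b$, that vanishes near $r=0$
and has the boundary values $b_j$. For nonreal $z$,
\begin{equation}
\chi_b(z)=\zeta_b-(\hat H_D-z)^{-1}(\hat H-z)\zeta_b
\end{equation}
is the unique regular inner solution with $u_j(R)=b_j$, and it is analytic
in $z$. Matching it to Eq.~\eqref{eq:outer} gives $\alpha=F(z)b$ and
$\beta=F^+(z)b$ with analytic matrices $F$ and $F^+$. Thus
\begin{equation}
S=F^+F^{-1},\quad
F^{-1}=\text{diag}(f_j^+)\,S-\text{diag}(f_j^-),
\label{eq:SF}
\end{equation}
with $f_j^\pm$ taken at $r=R$. Gamow vectors correspond to the kernel of
$F$.

Let $\psi=\chi_b(\zp)$ be a Gamow vector, and for the moment define
$c=F^+(\zp)b$, which is nonzero. Equation~\eqref{eq:Green} gives, for any
$b'$,
\begin{equation}
(z-\zp)(\psi,\chi_{b'}(z))=W(\psi,\chi_{b'}(z)).
\label{eq:A3}
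\end{equation}
We use $f_j^-\partial_rf_j^+-f_j^+\partial_rf_j^-=2i\mu_j$. At $z=\zp$,
Eq.~\eqref{eq:A3} yields $c^TF(\zp)=0$. Its derivative at $\zp$, for
$b'=b$, yields
\begin{equation}
c^T\dot Fb=i\nu,\qquad\nu\equiv(\psi,\psi)+\Xo,
\end{equation}
where $\dot F=dF/dz$ at $\zp$.

Suppose that the Gamow vector is unique and $\nu\ne0$. The adjugate of
$F(\zp)$ is then a nonzero multiple of $bc^T$, and the derivative of
$\det F$ is the same multiple of $c^T\dot Fb$. Hence $F^{-1}$ has a simple
pole with residue $bc^T/(i\nu)$, and $S$ has the residue $-icc^T/\nu$.
Scaling $\psi$ so that $\nu=1$ gives
Eqs.~\eqref{eq:pole}--\eqref{eq:norm}.

Conversely, suppose that $S$ has a simple pole with a residue of rank one.
By Eq.~\eqref{eq:SF}, so does $F^{-1}$. Call its residue $B$. Expanding
$FF^{-1}=F^{-1}F=1$ gives $F(\zp)B=BF(\zp)=0$, and $b=B\dot Fb$ for every
$b$ in the kernel of $F(\zp)$. The kernel thus equals the range of $B$ and
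is one dimensional. Moreover $B\propto bc^T$, so $b=B\dot Fb$ implies
$\nu\ne0$.

\section{The outer contributions}
\label{app:B}

The vertex function $\gamma_j=(\hat V\psi)_j$ vanishes for $r>R$. We have
$u_j=(\zp-\hat H_0)^{-1}\gamma_j$ with the outgoing free Green function,
because no nonzero regular free solution is purely outgoing. The
compositeness of Ref.~\cite{SAYY} is the momentum integral
$\gamma_j\cdot(z-\hat H_0)^{-2}\gamma_j$, continued in $k_j$ to the pole
at fixed $\gamma_j$. For $\im k_j>0$, Parseval's identity turns it into
$\int_0^\infty dr\,[(z-\hat H_0)^{-1}\gamma_j]^2$. For $r>R$ the integrand
is proportional to $(f_j^+)^2$. The free wave equation gives
\begin{equation}
\partial_r\left[f_j^+\partial_r\partial_zf_j^+
-\partial_rf_j^+\partial_zf_j^+\right]=-2\mu_j(f_j^+)^2,
\end{equation}
so the outer integral has the form~\eqref{eq:Xout}. The inner and outer
parts are both analytic in $k_j$, and their continuation is
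Eq.~\eqref{eq:XZ}.

We now drop the channel index and write $x=kR$, $\kappa=-\im k$,
$h=h_L^+(x)$, and $h'=dh/dx$. The contributions of one channel to
Eqs.~\eqref{eq:Xout} and \eqref{eq:N} are
\begin{align}
\Xo&=\frac{A^2}{2k}\left[hh'-xh'^2
-\left(x-\frac{L(L+1)}{x}\right)h^2\right],\notag\\
\cN&=|A|^2\,\frac{\im(k\,h^*h')}{2\kappa\,\re k}.
\end{align}
For $L=0$, $h=e^{ix}$ and
\begin{equation}
\Xo=\frac{iA^2}{2k}e^{2ikR},\qquad\cN=\frac{|A|^2}{2\kappa}e^{2\kappa R}.
\label{eq:L0}
\end{equation}
A closed channel has $\kappa<0$ and contributes negatively to $\cN$. For
$L=1$, $h=e^{ix}(1/x-i)$ and
\begin{align}
\Xo&=\frac{A^2}{k}e^{2ikR}\left(\frac1{kR}-\frac i2\right),\notag\\
\cN&=\frac{|A|^2}{2\kappa}e^{2\kappa R}
\left(1-\frac{2\kappa}{|k|^2R}\right).
\label{eq:L1}
\end{align}
For $s$ waves, the off-diagonal elements in Eq.~\eqref{eq:overlap} are
\begin{equation}
(\psi_a,\psi_b)=-i\sum_j
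\frac{u_{j(a)}(R)\,u_{j(b)}(R)}{k_{j(a)}+k_{j(b)}},
\end{equation}
where a conjugate solution carries the momentum $-k_j^*$.

\section{Interaction with prescribed poles}
\label{app:C}

Suppose that pole data are given. Define $\cG$ from the right-hand side of
Eq.~\eqref{eq:overlap}, and let it have a decomposition obeying
Eq.~\eqref{eq:pos}. We take $\text{rank}\,\cG_0$ bare states with
arbitrary masses. We extend each outer wave~\eqref{eq:tail} inward with a
smooth real cutoff that vanishes for $r<R-\delta$. The inner Gram matrices
$E_j$ of these extensions tend to zero with $\delta$, so $\cG_j-E_j>0$ for
small $\delta$. To their real and imaginary parts we add smooth functions
supported in $(0,R-\delta)$ with the Gram matrices $\cG_j-E_j$, and bare
components with the Gram matrix $\cG_0$. The resulting states $\psi_a$
have the prescribed decomposition and satisfy Eq.~\eqref{eq:overlap}.

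The vectors $\gamma_a=(z_a-\hat H_0)\psi_a$ vanish for $r>R$. By
Eqs.~\eqref{eq:Green} and \eqref{eq:overlap},
\begin{align}
&(\psi_a,\gamma_b)-(\gamma_a,\psi_b)\notag\\
&\quad=(z_b-z_a)(\psi_a,\psi_b)-W(\psi_a,\psi_b)=0
\end{align}
for all $2p$ values of $a$ and $b$. Let $y_\sigma$ be the real and
imaginary parts of the $\gamma_a$, ordered like the $e_\sigma$. Then the
matrix $(e_\sigma,y_\tau)$ is symmetric. Since $\cG>0$, we can form the
dual vectors $\tilde e_\sigma=\sum_\tau(\cG^{-1})_{\sigma\tau}e_\tau$ and
define
\begin{align}
\hat V={}&\sum_\sigma\big(|y_\sigma\rangle\langle\tilde e_\sigma|
+|\tilde e_\sigma\rangle\langle y_\sigma|\big)\notag\\
&-\sum_{\sigma,\tau}(e_\sigma,y_\tau)\,
|\tilde e_\sigma\rangle\langle\tilde e_\tau| .
\end{align}
This operator is bounded, real, and symmetric, it obeys
Eq.~\eqref{eq:range}, and $\hat Ve_\sigma=y_\sigma$. Each $\psi_a$ is
therefore a Gamow vector of $\hat H_0+\hat V$ with $\nu=1$.

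It remains to remove any accidental degeneracy. Suppose that $\chi$ is a
Gamow vector at $z_a$, on the same sheet and independent of $\psi_a$. Its
inner part is not a combination of the $2p$ independent vectors
$\hat P\psi_b$. Otherwise, applying $\hat H-z_a$ in the inner region would
eliminate all terms with $b\ne a$ and give $\chi\propto\psi_a$. Hence
there is a real inner vector $\omega$, orthogonal to all $e_\sigma$, with
$(\omega,\chi)\ne0$.

We add $\epsilon|\omega\rangle\langle\omega|$ to $\hat V$, which preserves
all the $\psi_b$. For any Gamow vector $\chi'$ of the new Hamiltonian at
$z_a$, Eq.~\eqref{eq:Green} and $W(\chi,\chi')=0$ give
$\epsilon(\chi,\omega)(\omega,\chi')=0$. Thus $\chi'$ is an old Gamow
vector orthogonal to $\omega$, and the degeneracy falls by one. For small
$\epsilon\ne0$ the rank of $F$ at the other poles does not decrease. After
finitely many steps all the Gamow vectors are unique, and
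Appendix~\ref{app:A} shows that $S$ has the prescribed poles and residues.

\begin{thebibliography}{99}
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{137}, B672 (1965).
\bibitem{SHJ} T.~Sekihara, T.~Hyodo, and D.~Jido, PTEP \textbf{2015},
063D04 (2015).
\bibitem{review} T.~Kinugawa and T.~Hyodo, arXiv:2411.12285.
\bibitem{SAYY} T.~Sekihara, T.~Arai, J.~Yamagata-Sekihara, and S.~Yasui,
arXiv:1511.01200.
\bibitem{Aceti} F.~Aceti, L.~R.~Dai, L.~S.~Geng, E.~Oset, and Y.~Zhang,
arXiv:1301.2554.
\bibitem{Sekihara21} T.~Sekihara, arXiv:2104.01962.
\bibitem{Wang} Y.-F.~Wang, U.-G.~Mei{\ss}ner, D.~R\"onchen, and
C.-W.~Shen, arXiv:2307.06799.
\bibitem{Zhou} Y.-H.~Zhou, H.-H.~Zhong, Z.-Y.~Zhou, and X.-H.~Zhong,
arXiv:2601.21697.
\bibitem{Kamiya} Y.~Kamiya and T.~Hyodo, arXiv:1607.01899.
\bibitem{Li} Y.~Li, F.-K.~Guo, J.-Y.~Pang, and J.-J.~Wu,
arXiv:2110.02766.
\bibitem{Song} J.~Song, L.~R.~Dai, and E.~Oset, arXiv:2201.04414.
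\bibitem{Coulomb} T.~Kinugawa and T.~Hyodo, arXiv:2604.17813.
\bibitem{Chen} G.-Y.~Chen, arXiv:2607.25744.
\bibitem{GuoOller} Z.-H.~Guo and J.~A.~Oller, Phys. Rev. D \textbf{93},
096001 (2016).
\bibitem{Oller} J.~A.~Oller, Annals Phys. \textbf{396}, 429 (2018).
\bibitem{NH} H.~Nagahiro and A.~Hosaka, Phys. Rev. C \textbf{90}, 065201
(2014).
\bibitem{Bruns} P.~C.~Bruns, arXiv:1905.09196; arXiv:2203.16909.
\bibitem{WE} E.~P.~Wigner and L.~Eisenbud, Phys. Rev. \textbf{72}, 29
(1947).
\bibitem{HR} J.~Humblet and L.~Rosenfeld, Nucl. Phys. \textbf{26}, 529
(1961).
\bibitem{Hokkyo} N.~Hokkyo, Prog. Theor. Phys. \textbf{33}, 1116 (1965).
\bibitem{Ekstein} H.~Ekstein, Phys. Rev. \textbf{117}, 1590 (1960).
\bibitem{CCDV} F.~Coester, S.~Cohen, B.~Day, and C.~M.~Vincent, Phys.
Rev. C \textbf{1}, 769 (1970).
\bibitem{MK} A.~M.~Mukhamedzhanov and A.~S.~Kadyrov, Phys. Rev. C
\textbf{82}, 051601 (2010).
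\bibitem{CPS} F.~Coester, S.~C.~Pieper, and F.~J.~D.~Serduke, Phys. Rev.
C \textbf{11}, 1 (1975).
\bibitem{Wigner} E.~P.~Wigner, Phys. Rev. \textbf{98}, 145 (1955).
\bibitem{RS} M.~Hoferichter, J.~Ruiz de Elvira, B.~Kubis, and
U.-G.~Mei{\ss}ner, arXiv:2312.15015.
\end{thebibliography}

\end{document}
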